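\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\pM}{\partial M}

\title[Rigidity via uniform segments]{Rigidity of weighted manifolds with boundary via a decomposition into uniform segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20}
\keywords{Manifold with boundary; Weighted Ricci curvature; Rigidity}

\begin{document}

\begin{abstract}
We give short proofs of Sakurai's volume growth rigidity theorem, splitting theorem and eigenvalue rigidity theorem for manifolds with boundary whose $N$-weighted Ricci curvature is bounded below, where $N\leq 1$. We write the weighted volume as a superposition of plain Lebesgue measures on geodesic segments normal to the boundary. Each theorem then reduces to the statement that almost every segment has the greatest possible length.
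\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proofs of the three rigidity theorems of Sakurai \cite{Sa3}. They concern an $n$-dimensional Riemannian manifold $(M,g)$ with boundary, a smooth function $f$ on $M$, and the \textit{$N$-weighted Ricci curvature}
\[
\ric^{N}_{f}:=\ric_{g}+\Hess f-\frac{df\otimes df}{N-n}
\]
in the range $N\in(-\infty,1]$.

In this range, Wylie \cite{W} extended the Cheeger--Gromoll splitting theorem \cite{CG}, and Sakurai \cite{Sa3} went on to treat volume growth, rays and Dirichlet eigenvalues in the presence of a boundary. His method is to prove a Laplacian comparison theorem, to determine the Jacobi fields in its equality case, and to pass to each global statement through further comparison theorems and their equality cases. The later works \cite{Sa4}, \cite{KS} allow other curvature bounds and follow the same route.

We replace that chain by one formula. The weighted Jacobian of the normal exponential map is non-increasing along each normal geodesic. Slicing the region under its graph horizontally, we decompose the weighted volume \emph{exactly} into segments that carry Lebesgue measure, with no density (Proposition \ref{prop:decomposition}). All the curvature information is then held by the lengths $\ell$ of the segments, and there is just one equality case to study (Lemma \ref{lem:equality}). No result of \cite{Sa3} is used. Besides textbook material we quote only the strong minimum principle, and the volume growth theorem does not need even that.

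The ingredients have the following origins. Integration along normal geodesics is the method of Heintze and Karcher \cite{HK}. The local computations, Lemmas \ref{lem:riccati} and \ref{lem:warped} and the pointwise estimate in Lemma \ref{lem:point}, are essentially those of Wylie \cite{W}, who also used the rescaled level metrics of Section \ref{sec:comparison}. That a monotone density is a mixture of uniform ones is Khinchin's classical observation. Cavalletti and Mondino \cite{CM} represent the Laplacian of a distance function through a disintegration along geodesics with densities, and Ketterer \cite{Ke} uses that framework to split mean convex subsets of $\mathrm{RCD}$ spaces. Our contribution is to decompose into uniform segments and to derive all three theorems from this.

\subsection{Setting}
Throughout, $(M,g)$ is connected and complete, of dimension $n\geq 2$, with non-empty smooth boundary $\pM$, and $h$ is the metric induced on $\pM$. The weighted measures are $m_{f}:=e^{-f}\vol_{g}$ and $m_{f,\pM}:=e^{-f}\vol_{h}$. Write $\rho:=d_{M}(\cdot,\pM)$ and $B_{r}(\pM):=\{\rho\leq r\}$.

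Let $u$ be the inner unit normal field of $\pM$. The mean curvature $H_{x}$ is the trace of $X\mapsto-\nabla_{X}u$ on $T_{x}\pM$, and $H_{f,x}:=H_{x}+df(u_{x})$. For the geodesic $\gamma_{x}$ with $\gamma_{x}'(0)=u_{x}$, set
\[
\tau(x):=\sup\{t>0\mid\rho(\gamma_{x}(t))=t\},\qquad
F_{x}(t):=e^{\frac{f(\gamma_{x}(t))-f(x)}{n-1}}.
\]
For an interval $I$, the \textit{twisted product} $I\times_{F}\pM$ is $I\times\pM$ with the metric $dt^{2}+F_{x}^{2}(t)\,h$. We use the same notation for a component of $\pM$.

Our curvature hypothesis is that $N\in(-\infty,1]$ and that, for some $\kappa,\lambda\in\mathbb{R}$,
\begin{equation}\label{eq:hyp}
\ric^{N}_{f}\geq\kappa\,g,\qquad H_{f,x}\geq\lambda,\qquad
\lambda+\kappa\int_{0}^{t}F_{x}^{2}(\xi)\,d\xi\geq 0
\end{equation}
for all $x\in\pM$ and $t\in(0,\tau(x))$. The last inequality is the \textit{subharmonic-condition} of \cite{Sa3}. It is automatic when $\kappa=\lambda=0$.

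\subsection{Volume growth rigidity}
The first theorem is Theorem 1.1 in \cite{Sa3}, with compactness of $\pM$ relaxed to finiteness of its measure.

\begin{thm}\label{thm:volume}
Assume \eqref{eq:hyp} and $m_{f,\pM}(\pM)<\infty$. If
\begin{equation}\label{eq:growth}
\liminf_{r\to\infty}\frac{m_{f}(B_{r}(\pM))}{r}\geq m_{f,\pM}(\pM),
\end{equation}
then $M$ is isometric to $[0,\infty)\times_{F}\pM$. If also $N<1$, then each $f\circ\gamma_{x}$ is constant, so that $M$ is the Riemannian product $[0,\infty)\times\pM$.
\end{thm}

The unweighted case and the case $N\in[n,\infty]$ are in \cite{Sa1} and \cite{Sa2}. The proof in \cite{Sa3} goes through an absolute and a relative volume comparison theorem, the equality case of the latter, the continuity of $\tau$, and a computation of the radial curvatures and Jacobi fields. We need none of these steps, because the limit in \eqref{eq:growth} equals the measure of the set of infinite segments.

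\subsection{Splitting theorem}
The second theorem is Theorem 1.3 in \cite{Sa3}. The boundary may be non-compact.

\begin{thm}\label{thm:splitting}
Assume \eqref{eq:hyp} with $\kappa=\lambda=0$, and let $f$ be bounded above. If $\tau(x_{0})=\infty$ at some point $x_{0}\in\pM$, then the conclusions of Theorem \ref{thm:volume} hold.
\end{thm}

For constant $f$ and compact boundary this goes back to Kasue \cite{K1} (see also \cite{CK}). As usual, we compare $\rho$ with a Busemann function. We do so once, on a whole horoball. This makes unnecessary the asymptotic rays, the lemmas on their position relative to the boundary and the cut locus, and the continuation along $\pM$ that appear in \cite{Sa3}.

\subsection{Eigenvalue rigidity}
Let $M$ be compact, $p\in(1,\infty)$ and $D\in(0,\infty)$. Set $D(M,\pM):=\max\rho$ and
\[
\mu_{f,1,p}(M):=\inf_{\varphi\in W^{1,p}_{0}(M)\setminus\{0\}}
\frac{\int_{M}\Vert\nabla\varphi\Vert^{p}\,dm_{f}}{\int_{M}|\varphi|^{p}\,dm_{f}}.
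\]
Denote by $\mu_{p,D}$ the least $\mu>0$ for which the problem
\begin{equation}\label{eq:ode}
(|v'|^{p-2}v')'+\mu|v|^{p-2}v=0,\qquad v(0)=v'(D)=0
\end{equation}
has a non-zero solution on $[0,D]$. When $D(M,\pM)=D$, one calls $M$ an \textit{$F$-model space} if it is isometric to one of the following:
\begin{enumerate}
\item $[0,2D]\times_{F}\pM_{1}$, where $\pM_{1}$ is a component of $\pM$;
\item the quotient of $[0,2D]\times_{F}\pM$ by an isometry of the form $\hat{\sigma}(t,x)=(2D-t,\sigma(x))$, where $\sigma$ is a fixed-point-free isometric involution of $(\pM,h)$.
\end{enumerate}
It is an \textit{equational model space} if in addition $F_{x}=1$ on $[0,D]$ for all $x\in\pM$. The third theorem is Theorem 1.5 in \cite{Sa3}.

\begin{thm}\label{thm:eigenvalue}
Assume \eqref{eq:hyp}, and let $M$ be compact with $D(M,\pM)\leq D$. Then $\mu_{f,1,p}(M)\geq\mu_{p,D}$. In the case of equality, $D(M,\pM)=D$ and $M$ is an $F$-model space. If also $N<1$, then each $f\circ\gamma_{x}$ is constant on $[0,D]$, and the model space is equational.
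\end{thm}

For constant $f$ and $p=2$, the inequality is due to Li and Yau \cite{LY} and the rigidity to Kasue \cite{K2}. We apply the unweighted Poincar\'e inequality on each segment; reducing an eigenvalue bound to one dimension is a classical idea (cf.\ \cite{PW}). This dispenses with the $p$-Laplacian comparison, the smooth exhaustion of the complement of the cut locus, the Picone inequality, the $C^{1,\alpha}$-regularity of eigenfunctions, and the splitting theorem for disconnected boundaries, all of which enter the proof in \cite{Sa3}.

\subsection{Organization}
Section \ref{sec:prelim} lists the standard facts that we use, and Section \ref{sec:comparison} constructs the decomposition. Theorems \ref{thm:volume}, \ref{thm:splitting} and \ref{thm:eigenvalue} are proved in Sections \ref{sec:volume}, \ref{sec:splitting} and \ref{sec:eigenvalue}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

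\subsection{Normal coordinates}
For this subsection see, e.g., \cite{S}. Extend $(M,g)$ slightly beyond its boundary, so that $\Phi(t,x):=\gamma_{x}(t)$ is a smooth map on an open subset of $\mathbb{R}\times\pM$. Distances are always measured in $M$, where closed bounded sets are compact. We have $\tau>0$ and $\rho(\gamma_{x}(t))=t$ for all finite $t\in[0,\tau(x)]$. Moreover:
\begin{itemize}
\item[(a)] Each $z\in M$ has a nearest point $x\in\pM$, called a \textit{foot point}. For any such $x$ we have $\rho(z)\leq\tau(x)$ and $z=\gamma_{x}(\rho(z))$.
\item[(b)] On $A:=\{(t,x)\mid 0\leq t<\tau(x)\}$ the map $\Phi$ is injective and non-singular, since a shortest path from $\pM$ has neither a corner nor a focal point before its end. By the Gauss lemma, $\Phi^{*}g$ has the form $dt^{2}+g_{t}$.
\item[(c)] For $R\in(0,\infty]$ the set $\{\tau\geq R\}$ is closed, since a limit of shortest paths from $\pM$ is again one.
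\end{itemize}
By (c), $\tau$ is a Borel function, so its graph is a null set by Fubini's theorem. By (a), the image of this graph under the smooth map $\Phi$ contains $M\setminus\Phi(A)$. Thus $\Phi(A)$ has full measure in $M$.

For any metric of the form $dt^{2}+g_{t}$, let a prime denote $\partial_{t}$, and let $S:=\frac12 g_{t}^{-1}g_{t}'$. This is the self-adjoint operator $X\mapsto\nabla_{X}\partial_{t}$ on the level sets of $t$. For $X$ tangent to a level set, the traced Riccati and Codazzi equations read
\begin{align}
\ric_{g}(\partial_{t},\partial_{t})&=-(\tr S)'-\Vert S\Vert^{2},\label{eq:riccati}\\
\ric_{g}(\partial_{t},X)&=(\Div_{g_{t}}S)(X)-X(\tr S).\label{eq:codazzi}
\end{align}

\subsection{Two facts from analysis}
The strong minimum principle below is the usual consequence of the weak Harnack inequality (\cite{T}; see also Chapter 3 in \cite{HKM}), applied in coordinate charts.

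\begin{lem}[\cite{T}]\label{lem:minimum}
Let $U\subset\inte M$ be open and connected, and let $p\in(1,\infty)$. Suppose that $w\in W^{1,p}_{\mathrm{loc}}(U)$ is non-negative and that
\[
\int_{U}\Vert\nabla w\Vert^{p-2}g(\nabla w,\nabla\psi)\,dm_{f}\geq 0
\]
for all non-negative $\psi\in C^{\infty}_{c}(U)$. Then either $w=0$ almost everywhere, or $w$ has a positive essential lower bound on each compact subset of $U$.
\end{lem}

Next, if $L\in(0,\infty)$ and $v\in C^{1}([0,L])$ vanishes at $0$, then
\begin{equation}\label{eq:poincare}
\int_{0}^{L}|v'|^{p}\,dt\geq\mu_{p,D}\Bigl(\frac{D}{L}\Bigr)^{p}\int_{0}^{L}|v|^{p}\,dt.
\end{equation}
Indeed, scaling reduces this to $L=D$. The ratio of the two integrals then attains a positive minimum $\mu$ among non-zero $v\in W^{1,p}(0,D)$ with $v(0)=0$. A minimizer solves \eqref{eq:ode}, so $\mu\geq\mu_{p,D}$.

\section{Jacobian comparison}\label{sec:comparison}

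From now on we assume \eqref{eq:hyp}.

\subsection{Basic comparison}
In any coordinates in which $g=dt^{2}+g_{t}$, put
\[
k_{t}:=e^{-\frac{2f}{n-1}}g_{t},\qquad a:=\frac{f'}{n-1},\qquad
B:=\tfrac12 k_{t}^{-1}k_{t}'=S-a\id.
\]
The volume element of $k_{t}$ is $e^{-f}\vol_{g_{t}}$, and its logarithmic derivative in $t$ is $\tr B$.

\begin{lem}\label{lem:riccati}
With $c_{N}:=\frac{1}{n-1}-\frac{1}{n-N}\geq 0$, we have
\begin{equation}\label{eq:identity}
-e^{-\frac{2f}{n-1}}\bigl(e^{\frac{2f}{n-1}}\tr B\bigr)'
=\Vert B\Vert^{2}+c_{N}(f')^{2}+\ric^{N}_{f}(\partial_{t},\partial_{t}).
\end{equation}
\end{lem}

\begin{proof}
Substituting $S=B+a\id$ into \eqref{eq:riccati} gives
\[
-(\tr B)'-2a\tr B=\Vert B\Vert^{2}+\frac{(f')^{2}}{n-1}+f''+\ric_{g}(\partial_{t},\partial_{t}).
\]
This is \eqref{eq:identity}, as $f''=\Hess f(\partial_{t},\partial_{t})$.
\end{proof}

In the coordinates $\Phi$ on $A$, let $J(t,x)$ be the ratio of the volume elements of $k_{t}$ and $k_{0}$ at $x$. Then
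\[
\Phi^{*}m_{f}=J\,dt\,dm_{f,\pM},\qquad J(0,x)=1,\qquad J'/J=\tr B,
\]
and $\tr B=-H_{f,x}$ at $(0,x)$. Multiply \eqref{eq:identity} by $F_{x}^{2}$, integrate over $[0,t]$, and use \eqref{eq:hyp}. We obtain
\begin{equation}\label{eq:monotone}
\begin{split}
-F_{x}^{2}\,\frac{J'}{J}
&=H_{f,x}+\int_{0}^{t}F_{x}^{2}\bigl(\Vert B\Vert^{2}+c_{N}(f')^{2}+\ric^{N}_{f}(\partial_{t},\partial_{t})\bigr)\,d\xi\\
&\geq\int_{0}^{t}F_{x}^{2}\bigl(\Vert B\Vert^{2}+c_{N}(f')^{2}\bigr)\,d\xi .
\end{split}
\end{equation}
In particular, $J(\cdot,x)$ is non-increasing, with values in $(0,1]$.

\subsection{Uniform segments}
Equip $Z:=\pM\times(0,1)$ with the product measure $\nu:=m_{f,\pM}\otimes ds$. Since $J(\cdot,x)$ is continuous and non-increasing and starts at $1$, each $(x,s)\in Z$ determines a length $\ell=\ell(x,s)\in(0,\tau(x)]$ by
\[
\{t\in[0,\tau(x))\mid J(t,x)>s\}=[0,\ell).
\]
The function $\ell$ is measurable, as it gives the lengths of the sections of a Borel set.

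\begin{prop}\label{prop:decomposition}
If $\varphi$ is a non-negative or $m_{f}$-integrable Borel function on $M$, then
\begin{equation}\label{eq:decomposition}
\int_{M}\varphi\,dm_{f}=\int_{Z}\int_{0}^{\ell}\varphi(\gamma_{x}(t))\,dt\,d\nu.
\end{equation}
\end{prop}

\begin{proof}
Since $\Phi$ is injective on $A$ and $\Phi(A)$ has full measure, the left side equals
\[
\int_{\pM}\int_{0}^{\tau(x)}\varphi(\gamma_{x}(t))\,J(t,x)\,dt\,dm_{f,\pM}.
\]
Insert $J=\int_{0}^{1}\mathbf{1}_{\{J>s\}}\,ds$ and apply Fubini's theorem.
\end{proof}

In particular, a null set of $M$ meets almost every segment in a set of length zero.

\subsection{Equality case}

\begin{lem}\label{lem:equality}
Let $R\in(0,\infty]$, and suppose that $\ell\geq R$ almost everywhere. Then $\tau\geq R$ on all of $\pM$, and on $[0,R)\times\pM$ we have $B=0$, $c_{N}f'=0$ and
\begin{equation}\label{eq:twisted}
\Phi^{*}g=dt^{2}+F_{x}^{2}(t)\,h.
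\end{equation}
If $N<1$, then each $f\circ\gamma_{x}$ is constant on $[0,R)$.
\end{lem}

\begin{proof}
For almost every $x$ there are values of $s$ arbitrarily close to $1$ with $\ell(x,s)\geq R$. For these $x$ we have $\tau(x)\geq R$ and $J(\cdot,x)=1$ on $[0,R)$. They are dense in $\pM$, so both properties hold for all $x$, by (c) and the continuity of $J$. Now \eqref{eq:monotone} forces $B=0$ and $c_{N}f'=0$. The first equation says that $k_{t}=k_{0}$, which is \eqref{eq:twisted}. The second gives the last assertion, since $c_{N}>0$ for $N<1$.
\end{proof}

The next lemma is a form of Wylie's observation that such twisted products are warped. In the proofs of the three theorems it serves only to check that the involution $\sigma$ in Theorem \ref{thm:eigenvalue} preserves $h$.

\begin{lem}[cf.\ \cite{W}]\label{lem:warped}
In Lemma \ref{lem:equality}, $F_{x}(t)$ is locally constant in $x$ for each $t\in[0,R)$.
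\end{lem}

\begin{proof}
If $N<1$, then $F_{x}=1$, so let $N=1$. As $B=0$, we have $H_{f,x}=0$, and $\ric^{1}_{f}(\partial_{t},\partial_{t})=0$ by \eqref{eq:identity}. Then \eqref{eq:hyp} gives $\lambda\leq 0$, and in turn $\kappa\geq 0$. Thus $\ric^{1}_{f}$ is positive semi-definite, and $\partial_{t}$ lies in its kernel. For $X$ tangent to a level set, $S=a\id$ and \eqref{eq:codazzi} yield
\[
0=\ric^{1}_{f}(\partial_{t},X)=(2-n)Xa+\bigl((n-1)Xa-a\,Xf\bigr)+a\,Xf=Xa,
\]
where the three terms come from $\ric_{g}$, $\Hess f$ and $df\otimes df/(n-1)$. Since $F_{x}'/F_{x}=a$ and $F_{x}(0)=1$, the lemma follows.
\end{proof}

\section{Volume growth rigidity}\label{sec:volume}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
We have $\nu(Z)=m_{f,\pM}(\pM)<\infty$. By \eqref{eq:decomposition} and dominated convergence,
\[
\frac{m_{f}(B_{r}(\pM))}{r}=\int_{Z}\min\Bigl\{1,\frac{\ell}{r}\Bigr\}\,d\nu
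\longrightarrow\nu(\{\ell=\infty\})\qquad(r\to\infty).
\]
Hence \eqref{eq:growth} says precisely that $\ell=\infty$ almost everywhere.

Apply Lemma \ref{lem:equality} with $R=\infty$. Then $A=[0,\infty)\times\pM$, so $\Phi:A\to M$ is a diffeomorphism by (a) and (b). By \eqref{eq:twisted} it is an isometry from $[0,\infty)\times_{F}\pM$ onto $M$. If $N<1$, the same lemma shows that each $f\circ\gamma_{x}$ is constant, that is, $F_{x}=1$.
\end{proof}

\section{Splitting theorem}\label{sec:splitting}

In this section $\kappa=\lambda=0$ and $C:=(n-1)\sup_{M}e^{\frac{2f}{n-1}}<\infty$.

\subsection{Distributions}
At almost every point $\gamma_{x}(t)$ of $\Phi(A)$, the $1$-Lipschitz function $\rho$ is differentiable with gradient $\gamma_{x}'(t)$. For $\psi\in C^{\infty}_{c}(\inte M)$, formula \eqref{eq:decomposition} therefore gives
\begin{equation}\label{eq:endpoints}
\int_{M}g(\nabla\rho,\nabla\psi)\,dm_{f}
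=\int_{Z}\int_{0}^{\ell}(\psi\circ\gamma_{x})'\,dt\,d\nu
=\int_{\{\ell<\infty\}}\psi(\gamma_{x}(\ell))\,d\nu.
\end{equation}
So the weighted Laplacian of $\rho$ records the endpoints of the finite segments. We also need Wylie's estimate for the distance from a point, in weak form.

\begin{lem}[cf.\ \cite{W}]\label{lem:point}
Let $q\in\inte M$ and $r:=d_{M}(q,\cdot)$. If $\psi\geq 0$ is smooth with compact support in $\{0<r<\rho(q)\}$, then
\[
-\int_{M}g(\nabla r,\nabla\psi)\,dm_{f}\leq C\int_{M}\frac{\psi}{r}\,e^{-\frac{2f}{n-1}}\,dm_{f}.
\]
\end{lem}

\begin{proof}
Paths from $q$ of length less than $\rho(q)$ miss $\pM$. Hence, up to a null set, the ball $\{r<\rho(q)\}$ is covered by the usual polar coordinates $(t,v)$, where $v$ is a unit vector at $q$ and $0<t<c(v)\leq\rho(q)$. In them $r=t$, $g=dt^{2}+g_{t}$ and $m_{f}=\Theta\,dt\,dv$ with $\Theta'/\Theta=\tr B$.

Put $y:=e^{\frac{2f}{n-1}}\tr B$. From \eqref{eq:identity} and $\Vert B\Vert^{2}\geq(\tr B)^{2}/(n-1)$ we get $y'\leq-y^{2}/C$. If $y(t)>0$, then $y>0$ and $(1/y)'\geq 1/C$ on $(0,t]$. So in all cases $y(t)\leq C/t$. Integrating by parts, and discarding the non-positive term at $c(v)$, we find
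\[
-\int_{0}^{c(v)}\psi'\,\Theta\,dt\leq\int_{0}^{c(v)}\psi\,\Theta'\,dt
\leq C\int_{0}^{c(v)}\frac{\psi}{t}\,e^{-\frac{2f}{n-1}}\,\Theta\,dt.
\]
It remains to integrate over $v$.
\end{proof}

\subsection{Basic splitting}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
Put $q_{T}:=\gamma_{x_{0}}(T)$ and $b_{T}:=T-d_{M}(q_{T},\cdot)$. Since $\rho(q_{T})=T$, the triangle inequality shows that $b_{T}\leq\rho$ and that $b_{T}$ is non-decreasing in $T$. Thus $b_{T}$ converges locally uniformly to a $1$-Lipschitz function $b\leq\rho$, and $b(q_{1})=\rho(q_{1})=1$. The horoball $U:=\{b>0\}$ is the increasing union of the balls $\{b_{T}>0\}$. It is therefore a connected open subset of $\inte M$.

Let $\psi\in C^{\infty}_{c}(U)$ be non-negative. For large $T$, Lemma \ref{lem:point} applies with $q=q_{T}$, and $d_{M}(q_{T},\cdot)\geq T-\rho$ tends to infinity uniformly on the support of $\psi$. As $\nabla b_{T}\to\nabla b$ in the sense of distributions, we conclude that
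\begin{equation}\label{eq:busemann}
\int_{M}g(\nabla b,\nabla\psi)\,dm_{f}\leq 0.
\end{equation}

By \eqref{eq:endpoints} and \eqref{eq:busemann}, Lemma \ref{lem:minimum} with $p=2$ applies to $\rho-b$ on $U$. This function is continuous and vanishes at $q_{1}\in U$, so $b=\rho$ on $U$. At any limit point of $U$ in $\inte M$ we then have $b=\rho>0$. Hence $U$ is also closed in the connected set $\inte M$, and $U=\inte M$.

Now \eqref{eq:endpoints} and \eqref{eq:busemann} show that $\int_{\{\ell<\infty\}}\psi(\gamma_{x}(\ell))\,d\nu=0$ for all non-negative $\psi\in C^{\infty}_{c}(\inte M)$. The endpoints $\gamma_{x}(\ell)$ lie in $\inte M$, because $\rho(\gamma_{x}(\ell))=\ell>0$. Letting $\psi$ increase to $1$ on $\inte M$, we get $\ell=\infty$ almost everywhere. The second paragraph of the proof of Theorem \ref{thm:volume} finishes the argument.
\end{proof}

\section{Eigenvalue rigidity}\label{sec:eigenvalue}

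In this section $M$ is compact and $\rho\leq D$, so that $\ell\leq\tau\leq D$.

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
We have $\mu_{f,1,p}(M)\geq\mu_{p,D}$, and equality implies that $\ell=D$ almost everywhere.
\end{prop}

\begin{proof}
Let $\varphi\in C^{\infty}_{c}(\inte M)$. Since $|(\varphi\circ\gamma_{x})'|\leq\Vert\nabla\varphi\Vert\circ\gamma_{x}$, we get from \eqref{eq:decomposition} and \eqref{eq:poincare} that
\begin{multline}\label{eq:deficit}
\int_{M}\Vert\nabla\varphi\Vert^{p}\,dm_{f}-\mu_{p,D}\int_{M}|\varphi|^{p}\,dm_{f}\\
\geq\mu_{p,D}\int_{Z}\Bigl(\frac{D^{p}}{\ell^{p}}-1\Bigr)\int_{0}^{\ell}|\varphi(\gamma_{x}(t))|^{p}\,dt\,d\nu\geq 0.
\end{multline}
By Fatou's lemma, applied to an almost everywhere convergent approximating sequence, \eqref{eq:deficit} extends to $\varphi\in W^{1,p}_{0}(M)$. This proves the inequality.

By Rellich's theorem the infimum $\mu_{f,1,p}(M)$ is attained at some $\varphi$, and passing to $|\varphi|$ we may take $\varphi\geq 0$. Its Euler--Lagrange equation is
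\[
\int_{M}\Vert\nabla\varphi\Vert^{p-2}g(\nabla\varphi,\nabla\psi)\,dm_{f}
=\mu_{f,1,p}(M)\int_{M}\varphi^{p-1}\psi\,dm_{f}
\]
for $\psi\in C^{\infty}_{c}(\inte M)$. So $\varphi>0$ almost everywhere by Lemma \ref{lem:minimum}, and the inner integral in \eqref{eq:deficit} is positive almost everywhere on $Z$. If $\mu_{f,1,p}(M)=\mu_{p,D}$, then the left side of \eqref{eq:deficit} vanishes, whence $\ell=D$ almost everywhere.
\end{proof}

\subsection{Equality case}

\begin{proof}[Proof of Theorem \ref{thm:eigenvalue}]
By Proposition \ref{prop:lower}, only the case of equality remains, and there Lemma \ref{lem:equality} applies with $R=D$. It gives $\tau=D$, hence $D(M,\pM)=D$, as well as the assertion on $f\circ\gamma_{x}$ for $N<1$. By continuity \eqref{eq:twisted} holds on $[0,D]\times\pM$, so $\Phi$ is a local diffeomorphism near $\{D\}\times\pM$. We have to see how this collar closes up.

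Fix $x\in\pM$. We claim that $z:=\gamma_{x}(D)$ has exactly one foot point $\sigma(x)$ other than $x$. The map $\Phi(D,\cdot)$ sends a neighborhood of $x$ onto a hypersurface $P\subset\{\rho=D\}$. For any foot point $y$ of $z$, the geodesic $\gamma_{y}|_{[0,D]}$ is a shortest path from $y$ to $P$, and hence is orthogonal to $P$. So $y\neq x$ implies $\gamma_{y}'(D)=-\gamma_{x}'(D)$, which determines $y$. For existence, use (a) to write $\Phi(D+\varepsilon,x)=\Phi(t_{\varepsilon},y_{\varepsilon})$ with $t_{\varepsilon}=\rho(\Phi(D+\varepsilon,x))\leq D$. Along a sequence $\varepsilon\downarrow 0$, the pairs $(t_{\varepsilon},y_{\varepsilon})$ converge to $(D,y)$ for a foot point $y$ of $z$. We have $y\neq x$, because $\Phi$ is injective near $(D,x)$. The claim follows.

Thus $\sigma$ is an involution without fixed points, and $\gamma_{x}(t)=\gamma_{\sigma(x)}(2D-t)$ for $t\in[0,2D]$. In other words, $\Phi\circ\hat{\sigma}=\Phi$ on $[0,2D]\times\pM$. In particular, $\sigma=\Phi(2D,\cdot)$ is smooth. The tensors $k_{t}=\Phi(t,\cdot)^{*}(e^{-\frac{2f}{n-1}}g)$ satisfy $k_{t}=\sigma^{*}k_{2D-t}$. Being independent of $t$ on $[0,D]$, they are so on $[D,2D]$ as well. Hence \eqref{eq:twisted} holds on $[0,2D]\times\pM$, and $\hat{\sigma}$ is an isometry of this metric. By (a), (b) and the claim, $\Phi$ maps $[0,2D]\times\pM$ onto $M$, and its fibers are the orbits of $\hat{\sigma}$. Therefore $M$ is isometric to $([0,2D]\times_{F}\pM)/\hat{\sigma}$.

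As $M$ is connected, either $\pM$ consists of two components exchanged by $\sigma$, or $\pM$ is connected. In the first case the quotient is the model space (1). In the second, Lemma \ref{lem:warped} and continuity give $F_{x}(D)=F_{\sigma(x)}(D)$, which means $f(x)=f(\sigma(x))$. Together with $\sigma^{*}k_{0}=k_{2D}=k_{0}$, this yields $\sigma^{*}h=h$, and $M$ is the model space (2).
\end{proof}

\begin{rem}
The warped product statements, Corollaries 1.2, 1.4 and 1.6 in \cite{Sa3}, follow as well. By Lemma \ref{lem:warped}, in each of the three theorems $F_{x}$ depends only on the component of $\pM$ containing $x$. For $t\in[D,2D]$ in Theorem \ref{thm:eigenvalue}, use the relation $F_{x}(t)=F_{x}(D)\,F_{\sigma(x)}(2D-t)/F_{\sigma(x)}(D)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CM} F. Cavalletti and A. Mondino, \textit{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020); arXiv:1803.09687.

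\bibitem{CG} J. Cheeger and D. Gromoll, \textit{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{CK} C. Croke and B. Kleiner, \textit{A warped product splitting theorem}, Duke Math. J. 67 (1992), 571--574.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \textit{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{HK} E. Heintze and H. Karcher, \textit{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem{K1} A. Kasue, \textit{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983), 117--131.

\bibitem{K2} A. Kasue, \textit{On a lower bound for the first eigenvalue of the Laplace operator on a Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 31--44.

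\bibitem{Ke} C. Ketterer, \textit{Rigidity of mean convex subsets in non-negatively curved RCD spaces and stability of mean curvature bounds}, arXiv:2111.12020.

\bibitem{KS} K. Kuwae and Y. Sakurai, \textit{Comparison geometry of manifolds with boundary under lower $N$-weighted Ricci curvature bounds with $\varepsilon$-range}, J. Math. Soc. Japan 75 (2023), 151--172.

\bibitem{LY} P. Li and S.-T. Yau, \textit{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 205--239.

\bibitem{PW} L. E. Payne and H. F. Weinberger, \textit{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem{S} T. Sakai, \textit{Riemannian Geometry}, Transl. Math. Monogr. 149, Amer. Math. Soc., 1996.

\bibitem{Sa1} Y. Sakurai, \textit{Rigidity of manifolds with boundary under a lower Ricci curvature bound}, arXiv:1404.3845.

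\bibitem{Sa2} Y. Sakurai, \textit{Rigidity of manifolds with boundary under a lower Bakry-\'Emery Ricci curvature bound}, arXiv:1506.03223.

\bibitem{Sa3} Y. Sakurai, \textit{Rigidity phenomena in manifolds with boundary under a lower weighted Ricci curvature bound}, arXiv:1605.02493.

\bibitem{Sa4} Y. Sakurai, \textit{Comparison geometry of manifolds with boundary under a lower weighted Ricci curvature bound}, arXiv:1612.08483.

\bibitem{T} N. S. Trudinger, \textit{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem{W} W. Wylie, \textit{A warped product version of the Cheeger-Gromoll splitting theorem}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1506.03800.

\end{thebibliography}

\end{document}
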